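\documentclass[aps,prl,twocolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The moment method beyond exact closure:\\
error bounds independent of the initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we show that the Ermakov equation for the width, which is
exact for the critical Nonlinear Schr\"odinger Equation, holds for a wide
family of repulsive equations with an error bounded independently of the
initial data. The trap is isotropic, and the trap, the coupling and the
linear losses may depend on time. For a three dimensional condensate of
$N$ atoms with fixed scattering length $a$ the error is at most
$Na/\sqrt2$ per half oscillation, and this constant is optimal to within
$8\%$. We deduce that in a periodically modulated trap the resonance
regions and growth rates of the width are exactly those of Hill's equation.
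\end{abstract}

\pacs{03.75.Kk, 05.45.-a, 42.65.-k}

\maketitle

Many experiments on nonlinear waves record only a few global quantities,
such as the size of a beam or of an atomic cloud. It is then natural to
replace the wave equation by ordinary differential equations for those
quantities. Such reductions are seldom exact, and one would like to know
how wrong they can be when nothing is known about the shape of the wave.

For Nonlinear Schr\"odinger Equations (NSE) a classical reduction is the
moment method \cite{Talanov}, which was put in a general framework by
Garc\'{\i}a-Ripoll and P\'erez-Garc\'{\i}a \cite{GP}. They showed that in
an isotropic, time dependent parabolic trap the width obeys an Ermakov
equation in two conservative cases: the two dimensional cubic NSE, and
solutions whose velocity field has no divergence. The first case reflects
a hidden symmetry \cite{Rosch}, and in $n$ dimensions it extends to the
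critical nonlinearity $|\psi|^{4/n}\psi$ with constant strength
\cite{PTM}. This leaves out the cubic equation in one and three
dimensions, cubic--quintic media, losses and modulated couplings.

In those problems the equations are usually closed by an assumption on the
solution. It may be a trial function \cite{Anderson}, a phase with uniform
Laplacian (the uniform divergence approximation of Ref.~\cite{GP}), or a
self-similar density \cite{scaling,effective}. Closures have also been
inferred from numerical data \cite{data}. These methods can be very
accurate for simple wavepackets, but to our knowledge none comes with an
error bound that is uniform over all initial data.

The same gap appears in the study of parametric resonances. In the critical
case the exact closure shows that the width resonates when Hill's equation
does \cite{resonan,PTM}, while for the three dimensional cubic equation the
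evidence has come from approximate moment equations and simulations
\cite{resonan,KBR}. The rigorous theory of the NSE in time dependent
potentials gives global existence and exponential upper bounds, with finer
results for inverted or decaying traps \cite{Carles,CS}.

In this letter we keep the Ermakov equation and estimate the terms that it
omits. We do this with one more moment, the mean distance between two
particles. It obeys Hill's equation with a positive forcing, which is a
form of the interaction Morawetz identity \cite{CKSTT,CGT,PV,GV}. The new
point is that this forcing, weighted with a classical trajectory, controls
the closure defect by the square root of the very quantity that the defect
changes. The initial data then drop out of the estimate. The main results
are Eqs.~(\ref{main3}), (\ref{main}) and (\ref{floquet}).

{\em The general NSE and moment equations.-} We study, for $t\ge0$ and in
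$n\le3$ dimensions,
\begin{equation}
i\partial_t\psi=-\tfrac12\triangle\psi+\tfrac12\omega^2(t)|x|^2\psi
+g(|\psi|^2,t)\psi-i\sigma(t)\psi ,
\label{NSE}
\end{equation}
where $\omega^2$ is smooth, bounded and of any sign. We write
$\psi=\sqrt{N(t)}\,u$, with $N=\int|\psi|^2$ and $\dot N=-2\sigma N$. Then
$\rho=|u|^2$ has unit integral, and $u$ solves Eq.~(\ref{NSE}) without
losses and with the nonlinearity $g(N\rho,t)\equiv\partial_\rho G(\rho,t)$.
We assume that $G$ is a finite sum
\begin{subequations}
\label{class}
\begin{gather}
G=\sum_k\alpha_k(t)\rho^k,\quad k>1,\quad (n-1)(k-1)\le2,\\
0\le\alpha_k\le C,\qquad |\dot\alpha_k|\le C\alpha_k ,
\end{gather}
\end{subequations}
with smooth $\alpha_k$. This includes all polynomials with repulsive terms
for $n=1$, the cubic--quintic model for $n=2$ and the Gross--Pitaevskii
equation for $n=3$, each with any smooth bounded loss rate $\sigma\ge0$.
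The constants $C$ may depend on $n$, $\omega^2$ and $G$, but never on
$u(0)$ or on time.

The initial datum is any unit vector of the space
$\Sigma=\{u: u,\nabla u,xu\in L^2\}$. It need not be symmetric and may
contain vortices. We use the following standard facts
\cite{Carles,Cazenave}. There is a unique local solution, continuous in
$\Sigma$, which continues as long as its $\Sigma$ norm stays bounded. It
obeys the virial and energy laws. On a finite time interval, solutions that
are bounded in $\Sigma$ depend continuously on their data in the $L^2$
norm. The estimates below bound the $\Sigma$ norm, so all solutions are
global.

Table~\ref{moments} lists the moments. With the pressure
$P=\rho\,\partial_\rho G-G\ge0$, the virial and energy laws are
\begin{subequations}
\label{meq}
\begin{align}
\dot W&=B,\\
\dot B&=4E-2\omega^2W+2D, & D&=\int(nP-2G),\\
\dot E&=-\tfrac12\omega^2B+H, & H&=\int\partial_tG .
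\end{align}
\end{subequations}
The true width is $r=\sqrt W$.

{\em The closed equation and its defect.-} If $D$ and $H$ are dropped,
Eqs.~(\ref{meq}) close and conserve $2EW-B^2/4$. The width $R$ that they
predict solves the Ermakov equation \cite{GP,PTM}
\begin{equation}
\ddot R+\omega^2(t)R=\frac{M}{R^3},\qquad
M=\Big[2EW-\frac{B^2}{4}\Big]_{t=0},
\label{ermakov}
\end{equation}
with $R(0)=r(0)$ and $\dot R(0)=\dot r(0)$. Note that $M$ contains the
whole initial interaction energy.

To compare $r$ with $R$ we take a real solution of the classical equation
of motion
\begin{equation}
\ddot y+\omega^2(t)\,y=0,
\label{hill}
\end{equation}
set $A_y=-iy\nabla-\dot y\,x$, and define $S_y\ge0$ by
\begin{equation}
S_y^2=\|A_yu\|_2^2+2y^2J=2y^2E-y\dot yB+\dot y^2W .
\label{S}
\end{equation}
At each time $S_y^2$ is a nonnegative quadratic form in $y$, so $S_y$ obeys
the triangle inequality. Equations (\ref{meq}) and (\ref{hill}) give
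\begin{equation}
\frac{d}{dt}S_y^2=2y\,(yH-\dot yD),
\label{dS}
\end{equation}
which is the pseudoconformal law in a time dependent trap
(cf.~Ref.~\cite{Carles}).

Let $y_t(s)$ be the solution of Eq.~(\ref{hill}) with $y_t(t)=0$ and
$\dot y_t(t)=1$. At $s=t$ the right hand side of Eq.~(\ref{S}) reduces to
$W(t)$, and for the closed system it does not depend on $s$. Hence
\begin{equation}
r(t)=S_{y_t}(t),\qquad R(t)=S_{y_t}(0).
\label{rR}
\end{equation}
The error of the closure is thus an increment of $S_y$.

{\em The mean pair distance.-} We now derive the evolution of
$\Theta=\iint|x-x'|\rho\rho'$, where a prime means evaluation at $x'$.
Without a trap this is the computation of Refs.~\cite{CKSTT,CGT,PV,GV}, and
a related one for a static trap appears in Ref.~\cite{PTV}. We give it in
full because the constants matter. With $j={\rm Im}(\bar u\nabla u)$ and
summation over repeated indices,
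\begin{subequations}
\label{local}
\begin{align}
\partial_t\rho={}&-\partial_lj_l,\\
\partial_tj_i={}&-\partial_l\,{\rm Re}(\partial_i\bar u\,\partial_lu)
-\partial_iP\nonumber\\
&+\tfrac14\partial_i\triangle\rho-\omega^2x_i\rho
\end{align}
\end{subequations}
in the sense of distributions. We first replace $|z|$ by
$h=|\cdot|*\eta*\eta$, where $\eta\ge0$ is smooth, even, of unit integral
and supported in $|z|\le\epsilon$. Then $h$ is even and convex,
$|\nabla h|\le1$, its higher derivatives are bounded, and
\begin{equation}
|z\cdot\nabla h(z)-h(z)|\le2\epsilon .
\label{euler}
\end{equation}
Since $|x|\rho$, $j$, $P$ and $|\nabla u|^2$ are continuous in time with
values in $L^1$, we may differentiate $\Theta_h=\iint h(z)\rho\rho'$, with
$z=x-x'$, and move the derivatives onto $h$. Writing $h_i=\partial_ih$ we
get
\begin{align}
\dot\Theta_h={}&\iint\nabla h\cdot(j\rho'-\rho j'),\label{dTheta}\\
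\ddot\Theta_h={}&2\iint h_{il}
\big[{\rm Re}(\partial_i\bar u\,\partial_lu)\rho'-j_ij_l'\big]
+2\iint\triangle h\,P\rho'\nonumber\\
&-\iint\big[\tfrac12\triangle^2h+\omega^2z\cdot\nabla h\big]\rho\rho' .
\label{ddTheta}
\end{align}
Let $\Xi=u'\nabla u-u(\nabla u)'$. From
$\bar u\nabla u=\frac12\nabla\rho+ij$ and
$\iint h_{il}\,\partial_i\rho\,(\partial_l\rho)'=-\iint\triangle^2h\,\rho\rho'$,
the first term of Eq.~(\ref{ddTheta}) equals
\[
\iint h_{il}\,{\rm Re}(\bar\Xi_i\Xi_l)-\tfrac12\iint\triangle^2h\,\rho\rho' .
\]
The integral containing $\Xi$ is nonnegative by convexity. Using
Eq.~(\ref{euler}) we arrive at
\begin{equation}
\ddot\Theta_h+\omega^2\Theta_h\ge Z[\eta*\rho]
+2\!\int\! P\,(\eta*\eta*\Phi)-2\epsilon|\omega^2| .
\label{forced}
\end{equation}
Here $\Phi=(\triangle|\cdot|)*\rho$, and $Z$ is the quadratic form with
kernel $-\triangle^2|z|$, whose Fourier symbol is a positive multiple of
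$|\xi|^{3-n}$. For $n=1,2,3$ respectively,
\begin{subequations}
\label{Z}
\begin{align}
Z[\rho]&=2\int(\partial_x\rho)^2, & \Phi&=2\rho,\\
Z[\rho]&=\frac12\iint\frac{(\rho-\rho')^2}{|z|^3}, & \Phi&=\frac1{|x|}*\rho,\\
Z[\rho]&=8\pi\int\rho^2, & \Phi&=\frac2{|x|}*\rho .
\end{align}
\end{subequations}
We denote the limiting forcing by $F=Z[\rho]+2\int P\Phi$.

Now $y(\ddot\Theta_h+\omega^2\Theta_h)$ is the time derivative of
$y\dot\Theta_h-\dot y\Theta_h$. Define a vector field $v$ on $\{\rho>0\}$
by $\rho v=yj-\dot yx\rho={\rm Re}(\bar uA_yu)$, so that
$\int\rho|v|^2\le S_y^2$. By Eqs.~(\ref{euler}) and (\ref{dTheta}) and the
Cauchy--Schwarz inequality,
\begin{align*}
|y\dot\Theta_h-\dot y\Theta_h|&\le\iint|v-v'|\rho\rho'+2\epsilon|\dot y|\\
&\le\sqrt2\,S_y+2\epsilon|\dot y| ,
\end{align*}
where we used $\iint|v-v'|^2\rho\rho'\le2\int\rho|v|^2$.

Take an interval $[t_1,t_2]$ on which $y$ does not change sign. We multiply
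Eq.~(\ref{forced}) by $|y|$, integrate, and let $\epsilon\to0$. Fatou's
lemma, applied in Fourier space to the term $Z$, yields
\begin{equation}
\int_{t_1}^{t_2}|y|\,F\,dt\le\sqrt2\,\big[S_y(t_1)+S_y(t_2)\big].
\label{key}
\end{equation}

{\em Error bound for the Gross--Pitaevskii equation.-} Let $n=3$ and
$g=4\pi a(t)|\psi|^2$. Then $G=2\pi\ell\rho^2$, where
\begin{equation}
\ell(t)=N(t)\,a(t)\ge0
\end{equation}
is a length. We have $D=2\pi\ell\int\rho^2$, $H=2\pi\dot\ell\int\rho^2$ and
$F\ge8\pi\int\rho^2$, so Eq.~(\ref{dS}) gives
\[
\Big|\frac{d}{dt}S_y^2\Big|\le\tfrac12\,|\ell\dot y-\dot\ell y|\;|y|F .
\]
We integrate over $[t_1,t_2]$ and apply Eq.~(\ref{key}). The factor
$S_y(t_1)+S_y(t_2)$ appears on both sides and cancels, leaving
\begin{equation}
|S_y(t_2)-S_y(t_1)|\le\frac1{\sqrt2}\max_{[t_1,t_2]}|\ell\dot y-\dot\ell y| .
\label{step3}
\end{equation}
Together with Eq.~(\ref{rR}) this proves our first result. {\em If the
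zeros of $y_t$ cut $[0,t]$ into intervals $I_1,\dots,I_m$, then every
solution in $\Sigma$ satisfies}
\begin{equation}
|r(t)-R(t)|\le\frac1{\sqrt2}\sum_{i=1}^m
\max_{I_i}|\ell\dot y_t-\dot\ell y_t| .
\label{main3}
\end{equation}

For constant $\ell$ and $\omega>0$ we have
$y_t(s)=\omega^{-1}\sin\omega(s-t)$, and the bound is
$\lceil\omega t/\pi\rceil Na/\sqrt2$. In free space $y_t(s)=s-t$, there is
a single interval, and the right hand side of Eq.~(\ref{dS}) is
nonnegative. Thus, for all data and all $t\ge0$,
\begin{equation}
0\le r(t)-\sqrt{W(0)+B(0)t+2E(0)t^2}\le\frac{Na}{\sqrt2}.
\label{free}
\end{equation}
The first inequality is the classical pseudoconformal one. The second
persists however violently the cloud focuses on itself.

The constant in Eq.~(\ref{free}) is close to the best one. To see this,
note that in free space Eq.~(\ref{dS}) integrates to
\begin{equation}
r^2(t)-R^2(t)=4\pi\ell\int_0^t(t-s)\int\rho^2\,dx\,ds .
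\label{exactfree}
\end{equation}
Take as datum that of a linear Gaussian beam with waist $b$ at time $t/2$.
Its width $r_0$ satisfies
\[
r_0^2(s)=b^2+\frac{9(s-t/2)^2}{4b^2},\qquad
4\pi\int\rho^2=\frac{2\,\ddot r_0}{\sqrt{3\pi}} .
\]
As $\ell\to0$ the nonlinear solution stays bounded in $H^1$. By Duhamel's
formula it tends to the Gaussian in $L^2$, and hence in $L^4$. Equation
(\ref{exactfree}) then gives
\[
\lim_{\ell\to0}\frac{r(t)-R(t)}{\ell}
=\frac{r_0(t)-r_0(0)-t\dot r_0(0)}{\sqrt{3\pi}\,r_0(t)} ,
\]
which tends to $2/\sqrt{3\pi}$ as $b\to0$. The rescaling
$u\to\lambda^{-3/2}u(x/\lambda,t/\lambda^2)$ multiplies $\ell$, $r$ and $R$
by $\lambda$, so the same ratios occur at every coupling. {\em For each
$Na>0$, the supremum of $(r-R)/Na$ over data and times in free space lies
between $2/\sqrt{3\pi}\simeq0.651$ and $1/\sqrt2\simeq0.707$.}

{\em Comparison with the uniform divergence approximation.-} No such bound
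holds for the approximate closure of Ref.~\cite{GP}. For radial data and
constant $\ell$ in free space, that closure reads
\begin{equation}
\ddot R_u=\frac{[2KW-B^2/4]_{t=0}}{R_u^3}+\frac{3J(0)\,r^3(0)}{R_u^4} .
\label{uda}
\end{equation}
Let $w$ be real, radial, smooth, of unit norm and supported in $1<|x|<2$,
and write $w_\lambda=\lambda^{-n/2}w(x/\lambda)$. Consider a narrow core
with a wide halo,
\[
u(0)=(w_\lambda+w_{\lambda^{-3/2}})/\sqrt2,\qquad\lambda\to0 .
\]
Initially $B=0$ and $K=O(\lambda^{-2})$, while $J$ and $W$ are of order
$\lambda^{-3}$, with $J/W\to\kappa>0$. The ratios $R_u/r(0)$ and $R/r(0)$
therefore tend to the solutions of $\ddot q=3\kappa/q^4$ and
$\ddot q=2\kappa/q^3$ with $q(0)=1$, $\dot q(0)=0$. These differ at every
small $t>0$, and $r(0)\to\infty$. By Eq.~(\ref{free}),
$|R_u(t)-r(t)|\to\infty$ at fixed $N$, $a$ and $t$.

This is a comparison of worst cases. For a cloud near equilibrium and much
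smaller than $Na$, Eq.~(\ref{main3}) says little, and approximations based
on the shape remain the appropriate tool.

{\em Other dimensions and nonlinearities.-} The argument extends to the
whole family (\ref{class}) once we show that
\begin{equation}
|D|+|H|\le CJ\le C(1+F).
\label{JF}
\end{equation}
The first inequality is immediate. For the second we split
$J=\int G$ according to the size of $\Phi$. Where $\Phi>1$ we have
$G\le CP\le CP\Phi$, which contributes at most $CF$. Where $\Phi\le1$ we
have $G\le C\rho$ if $n=1$ and $G\le C(\rho+\rho^2)$ if $n=3$, and
Eqs.~(\ref{Z}) settle both cases.

If $n=2$ we have $G\le C(\rho+\rho^3)$, and we use a pointwise
interpolation in the manner of Hedberg \cite{Hedberg}. Let
$d^2(x)=\int(\rho-\rho')^2|z|^{-3}dx'$, so that $\int d^2=2Z$. Averaging
$\rho\le|\rho-\rho'|+\rho'$ over the disk $|z|<s$ gives
\[
\rho(x)\le d(x)\sqrt{\frac{s}{\pi}}+\frac{\Phi(x)}{\pi s}.
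\]
The choice $s=2\Phi/(\pi\rho)$ yields $\rho^3\le(8/\pi^2)\,d^2\Phi$. Hence
$\int_{\Phi\le1}\rho^3\le2Z$, and Eq.~(\ref{JF}) follows.

Now let $y$ keep its sign on an interval $[t_1,t_2]$ of length at most one.
Let $Y$ be the maximum of $|y|+|\dot y|$ there, and write $S_i=S_y(t_i)$.
Equations (\ref{dS}), (\ref{key}) and (\ref{JF}) give
\[
|S_2^2-S_1^2|\le CY\,(Y+S_1+S_2).
\]
If $S_1+S_2\le Y$, then $|S_2-S_1|\le Y$. Otherwise we divide by $S_1+S_2$.
In both cases $|S_2-S_1|\le CY$.

Since $\omega^2$ is bounded, the number of zeros of $y\not\equiv0$ in a
unit interval is bounded (Sturm's comparison theorem), and $|y|+|\dot y|$
changes there by a bounded factor (Gronwall's lemma). Adding the pieces we
find, for all $0\le t_1\le t_2$,
\begin{equation}
|S_y(t_2)-S_y(t_1)|\le C\int_{t_1}^{t_2+1}(|y|+|\dot y|)\,ds .
\label{step}
\end{equation}
This gives our second result. {\em For every equation of the family
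(\ref{class}) there is a constant $C$ such that all solutions in $\Sigma$
satisfy}
\begin{equation}
|r(t)-R(t)|\le C\int_0^{t+1}(|y_t|+|\dot y_t|)\,ds,\qquad t\ge0 .
\label{main}
\end{equation}
Choosing instead $y(t)=1$ and $\dot y(t)=0$ gives the analogous bound for
$\sqrt{2E}$.

{\em Extended parametric resonances.-} Suppose now that $\omega^2$ has
period $T$, so that Eq.~(\ref{hill}) is Hill's equation. The coupling and
the losses need not be periodic. Floquet theory leaves three possibilities
\cite{Magnus}.

In the stable case all solutions $y$ are bounded. Then $R$ is bounded, and
Eq.~(\ref{step}) gives $r=O(t)$ and $E=O(t^2)$. In the marginal case
$|y_t(s)|+|\dot y_t(s)|\le C(1+|t-s|)$, and $r=O(t^2)$. The nonlinearity
therefore creates no new region of exponential growth.

In the unstable case there are real solutions with
$y_\pm(t+T)=\Lambda^{\pm1}y_\pm(t)$ and $|\Lambda|=e^{\mu T}>1$. We
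normalize them by $y_+\dot y_--y_-\dot y_+=1$ and write $S_\pm=S_{y_\pm}$.
By Eq.~(\ref{step}), $S_-$ has a limit $c\ge0$ as $t\to\infty$, and
\begin{equation}
|S_-(t)-c|\le Ce^{-\mu t},\qquad S_+(t)\le S_+(0)+Ce^{\mu t}.
\label{Spm}
\end{equation}
Since $y_t=y_+(t)\,y_--y_-(t)\,y_+$, Eq.~(\ref{rR}) and the triangle
inequality give $\big|r-|y_+|S_-\big|\le|y_-|S_+$. Hence {\em every
solution satisfies}
\begin{equation}
\big|\,r(t)-c\,|y_+(t)|\,\big|\le C+S_+(0)\,|y_-(t)| .
\label{floquet}
\end{equation}
If $c=0$ the width stays bounded, and its upper limit is at most $C$. If
$c>0$ it follows the growing Floquet solution with a bounded remainder, and
we call the solution resonant.

We now show that resonance is the generic case. Let data $u_L(0)$ be
bounded in $\Sigma$ and tend to $u(0)$ in $L^2$ as $L\to\infty$, with
\[
S_-^2(0;u_L)\to S_-^2(0;u)+\delta .
\]
On finite time intervals the solutions are bounded in $\Sigma$, by
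Eq.~(\ref{step}), and they converge in $L^2$. By interpolation they also
converge in $L^{2k}$ for each exponent in Eq.~(\ref{class}), so $D$ and $H$
converge. Equation (\ref{dS}) then gives $S_-^2(t;u_L)\to S_-^2(t;u)+\delta$
for each $t$. The first bound in Eq.~(\ref{Spm}) is uniform in the data, so
\begin{equation}
c^2(u_L)\to c^2(u)+\delta .
\label{climit}
\end{equation}
The case $\delta=0$ shows that $c$ is continuous in the $\Sigma$ norm.

Next take any $u(0)$. Add to it $\varepsilon w_L/L$ if $\dot y_-(0)\ne0$,
or $\varepsilon w_{1/L}/L$ if $\dot y_-(0)=0$, and normalize the sum. The
added term is $O(\varepsilon)$ in $\Sigma$ and tends to zero in $L^2$. It
therefore tends weakly to zero in $\Sigma$, and the cross terms in
Eq.~(\ref{S}) vanish in the limit. We obtain
$\delta=\varepsilon^2\dot y_-^2(0)\|xw\|_2^2$ or
$\delta=\varepsilon^2y_-^2(0)\|\nabla w\|_2^2$ respectively. In either case
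$\delta>0$, so $c(u_L)>0$ for large $L$.

Thus {\em in every instability region of Hill's equation, and for any
interaction strength, the resonant data are open and dense in the unit
sphere of $\Sigma$.} Since $w$ is radial, the same holds among even data
and among radial data. There the center of mass is at rest, so the growth
is a true spreading of the cloud.

For the Gross--Pitaevskii equation with constant $\ell$ there are explicit
criteria. Cut $[0,\infty)$ at the zeros of $y_-$, and let $\Gamma_-$ be the
sum over the pieces of $\sup|\dot y_-|$. Define $\Gamma_+$ in the same way
from $y_+$ on $(-\infty,0]$. Both sums are finite, by the exponential decay
of the terms. Equation (\ref{step3}) gives
$|c-S_-(0)|\le\ell\Gamma_-/\sqrt2$, so a solution is resonant whenever its
initial moments satisfy
\begin{equation}
S_-(0)>Na\,\Gamma_-/\sqrt2 .
\end{equation}
If instead $c=0$, Eq.~(\ref{step3}) gives at the times $t=mT$
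\[
S_-\le\frac{\ell\,\Gamma_-}{\sqrt2}\,e^{-\mu t},\qquad
S_+\le S_+(0)+\frac{\ell\,\Gamma_+}{\sqrt2}\,e^{\mu t}.
\]
Corresponding components of $A_{y_+}$ and $A_{y_-}$ have commutator $i$, so
the uncertainty principle requires $S_+S_-\ge3/2$. Letting $m\to\infty$ we
get $\ell^2\Gamma_+\Gamma_-\ge3$. Therefore {\em all solutions are resonant
if}
\begin{equation}
(Na)^2\,\Gamma_+\Gamma_-<3 .
\end{equation}
All solutions are also resonant if $a$ and $\sigma>0$ are constant,
whatever the initial coupling. Indeed $\ell$ and $\dot\ell$ then tend to
zero, so $c=0$ and Eq.~(\ref{step3}) would give $S_-=o(e^{-\mu t})$, and
hence $S_+S_-\to0$. We do not know whether data with $c=0$ exist at strong
coupling without losses.

In conclusion, the Ermakov equation describes the width of every solution
of the family (\ref{class}), with an error bound that involves neither the
shape nor the energy of the wave. For three dimensional condensates the
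bound is explicit, and in free space it is nearly optimal. It is strong
enough to carry the theory of extended parametric resonances beyond the
critical case, with the same regions and the same growth rates. Our proofs
require repulsive interactions, linear losses and a trap that is isotropic
or absent during the evolution. They control the total width, and not the
widths along separate axes.

\begin{table}
\caption{Moments of the normalized wave $u$, with $\rho=|u|^2$ and
$j={\rm Im}(\bar u\nabla u)$.}
\label{moments}
\begin{ruledtabular}
\begin{tabular}{ll}
Moment & Meaning\\ \hline
$W=\int|x|^2\rho$ & Squared width\\
$B=2\int x\cdot j$ & Rate of change of $W$\\
$K=\frac12\int|\nabla u|^2$ & Kinetic energy per particle\\
$J=\int G(\rho,t)$ & Interaction energy per particle\\
$E=K+J$ & Release energy per particle\\
$\Theta=\iint|x-x'|\rho\rho'$ & Mean pair distance
\end{tabular}
\end{ruledtabular}
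\end{table}

\end{document}
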